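\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Convergence to equilibrium and sustained oscillations of filament end densities at the leading edge of the lamellipodium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a model for the branching, capping, and lateral flow of actin filament ends. For quasistationary Arp2/3, Manhart and Schmeiser proved exponential convergence to a nontrivial steady state, provided that one exists. We remove this proviso. For every continuous positive flow speed and every branching rate above the linear threshold, there is exactly one nontrivial steady state, and all nontrivial solutions approach it exponentially, with uniformly small relative error. We then drop the quasistationary approximation. The steady state is locally exponentially stable for every Arp2/3 relaxation time, and globally attracting for short ones. Global attraction for all relaxation times is false: we construct time periodic solutions coexisting with the stable steady state.
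\end{abstract}

\noindent{\bf Key words:} lamellipodium, actin, global stability, periodic solution

\noindent{\bf AMS Subject classification:} 35L50, 35B10, 35B40, 92C37

\section{Introduction}

A crawling cell advances by means of a thin sheet of actin filaments, the lamellipodium. The growing filament ends touch its leading edge and form two families, which drift along the edge in opposite directions. Ends are lost by capping. They are created by branching from the other family, which consumes the protein complex Arp2/3. Models of this balance were formulated by Grimm et al.\ \cite{G} and within the Filament Based Lamellipodium Model \cite{MOSS}. The version considered here contains the lateral flow speed $c(x)$, the ratio $\alpha$ of branching to capping rates, and the scaled relaxation time $\e$ of Arp2/3.

The closest earlier work is that of Manhart and Schmeiser \cite{MS}, who treat $\e=0$. They compute a bifurcation value $\alpha_0$. Their main theorem gives exponential convergence in a weighted $L^2$ norm for $\alpha>\alpha_0$, under the hypothesis that a suitable steady state exists. They construct one in three cases: for $\alpha$ near $\alpha_0$, for a closed edge with almost constant speed, and for an open edge with constant speed. Extinction is proved for $\alpha<1$. They also point out that, to their knowledge, the smallness of $\e$ has not been confirmed experimentally. We know of no later work removing these restrictions.

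Is the steady state a global attractor for all $c$, all $\alpha>\alpha_0$, and all $\e$? For both the open and the closed edge, the answer is as follows.
\begin{itemize}
\item For $\e=0$ it is, without further hypotheses (Theorem \ref{t1}). For $\alpha\le\alpha_0$ the filaments die out, whatever $\e$ is (Proposition \ref{ext}).
\item The steady state is locally exponentially stable for every $\e>0$, and globally attracting for small $\e$ (Theorem \ref{t2}).
\item For suitable $c$, $\alpha$, and large $\e$, there are nonstationary periodic solutions (Theorem \ref{t3}).
\end{itemize}

For $\e=0$ we apply the classical method for monotone sublinear systems \cite{K,S}. For $\e>0$ monotonicity is lost. There we use a logarithmic Lyapunov functional weighted by the steady state, in the manner of \cite{NSW}, with the weight of the quadratic functional in \cite{MS}. Compactness comes from the smoothing effect of transversal characteristics \cite{NRL,H} and from the half-relaxed limits of Barles and Perthame \cite{BP}. Periodic solutions of a heterogeneous SIS epidemic model have recently been obtained by Hopf bifurcation \cite{LSZZ}. In our problem the steady state never loses stability, so the oscillations have to be constructed far from it.

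Section \ref{s2} introduces the model, and Section \ref{s3} collects bounds and compactness properties. Extinction is treated in Section \ref{s4}, existence of steady states in Section \ref{s5}, and their stability in Section \ref{s6}. Section \ref{s7} contains the construction of periodic solutions.

\section{The Model and its Reformulation}\label{s2}

In the scaling of \cite{MS}, the densities $u,v$ of right and left moving ends and the Arp2/3 density $a$ satisfy
\begin{equation}\label{orig}
\begin{gathered}
\p_tu+\p_x(cu)=\alpha av-u,\qquad \p_tv-\p_x(cv)=\alpha au-v,\\
\e\p_ta=1-a(1+u+v),
\end{gathered}
\end{equation}
for $x\in[0,1]$, with continuous $c>0$, $\alpha>0$, and $\e\ge0$. We impose either $u(0,t)=v(1,t)=0$, denoted by (DBC), or periodicity of all functions, denoted by (PBC). Initial data are continuous, satisfy the boundary conditions, and obey $u,v\ge0$ and $0\le a\le1$. For $\e=0$, $a$ is determined by $u$ and $v$. A solution is \emph{nontrivial} if $(u,v)\not\equiv0$ initially.

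Following \cite{MS} up to a constant factor, set $y=\int_0^x\dd\xi/c\in[0,L]$, $Z=(U,V)=(cu,cv)$, and $\beta=1/c$. Then
\begin{gather}
\p_tU+\p_yU=bV-U,\qquad \p_tV-\p_yV=bU-V,\label{lin}\\
b=\alpha a,\qquad \e\p_ta=1-a-\beta a(U+V).\label{res}
\end{gather}
Solutions are continuous and satisfy the equations along characteristics. Here $\int_0^L\dd y/\beta=1$. This is no restriction on $\beta$, because the system is invariant under $(Z,\beta)\mapsto(Z/k,k\beta)$. Hence every $L>0$ and every continuous $\beta>0$ arise from some speed $c$.

The threshold of \cite{MS} is the constant $b=\alpha_0$ for which \eqref{lin} has a positive stationary solution $\tilde Z=(\tilde U,\tilde V)$. For (PBC), $\alpha_0=1$ and $\tilde Z=(1,1)$. For (DBC),
\begin{equation}\label{thr}
\tilde Z=(\sin ky,\ \sin k(L-y)),\quad k=\sqrt{\alpha_0^2-1},\quad kL=\frac\pi2+\arcsin\frac1{\alpha_0}.
\end{equation}
Vector inequalities are meant componentwise. The letters $K$ and $\delta$ denote positive constants which may change from line to line.

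\section{Existence, Positivity, and Compactness of Solutions}\label{s3}

We first regard \eqref{lin} as a linear system with a given coefficient $0\le b\le\alpha$. Its nonnegative solutions increase with the data and with $b$. Integration by parts gives
\begin{equation}\label{E}
\frac{\dd E}{\dd t}=\int_0^L(b-\alpha_0)(\tilde UU+\tilde VV)\dd y,\qquad E:=\int_0^L(\tilde VU+\tilde UV)\dd y.
\end{equation}

\begin{lem}\label{pos}
Let $Z\ge0$ solve \eqref{lin} for $t\ge0$.

(a) With $U$ extended by zero or periodically,
$$U(y,t)\le(1+\alpha t)e^{-t}\|Z(0)\|_\infty+\frac{\alpha^2}2\int_0^te^{s-t}\int_{|\xi-y|<t-s}U(\xi,s)\dd\xi\dd s,$$
and likewise for $V$. Moreover, $Z(t)\le K\tilde Z\max_{[t-L,t]}\|Z\|_\infty$ for $t\ge L$.

(b) If $b\ge b_0>0$ and $\int_\delta^{L-\delta}(U+V)(y,0)\dd y\ge\delta$, then $Z(t)\ge\mu(t)\tilde Z$ for $t\ge4L$. The function $\mu>0$ is continuous and depends only on $b_0,\delta,L$.
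\end{lem}

\begin{proof}
(a) Insert the integral of the $V$-equation along its characteristic into that of the $U$-equation. The last assertion is trivial for (PBC). For (DBC) it follows from $U(y,t)\le\alpha y\max_{[t-L,t]}\|V\|_\infty$.

(b) We may take $b=b_0$. As in \cite[Proposition 2]{MS}, positivity of one component persists along its characteristic and is passed to the other component at interior points. A nontrivial solution is therefore positive for $t>L$, except at inflow boundaries. One more integration along characteristics gives a linear lower bound there.

For uniformity in the data, cover $[\delta,L-\delta]$ by finitely many subintervals of length at most $\delta/4$. On one of them, one component, say $U$, has initial mass bounded below. For $y$ in this subinterval and $t=\delta/2$,
$$V(y,t)\ge\tfrac12b_0e^{-t}\int_{y-t}^{y+t}U(\xi,0)\dd\xi.$$
Thus $Z(\delta/2)$ dominates one of finitely many fixed nontrivial data.
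\end{proof}

\begin{lem}\label{tr}
Let functions $f_n$, and their derivatives in one of the directions $\p_t+\p_y$, $\p_t-\p_y$, $\p_t$, be uniformly bounded. Let $\varphi$ be continuous. Then the integrals of $\varphi f_n$ over segments in either of the other two directions are locally equicontinuous functions of the segment. If $f_n\to f$ weakly-$*$, they converge locally uniformly to the corresponding integrals of $\varphi f$.
\end{lem}

\begin{proof}
Up to short end pieces, two nearby parallel segments are translates of each other in the direction of the bounded derivative. This gives equicontinuity. Each line integral is then uniformly close to an average over a thin parallelogram, where weak convergence applies.
\end{proof}

\begin{prop}\label{ivp}
Problem \eqref{lin}, \eqref{res} has a unique global solution, with $Z\ge0$ and $0<a\le1$ for $t>0$. Moreover, $\limsup_{t\to\infty}\|Z(t)\|_\infty\le K$, where $K$ depends only on $\alpha$, $L$, and an upper bound for $\e$.
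\end{prop}

\begin{proof}
Local existence follows by contraction. The bounds on $a$ are preserved, so $Z$ grows at most exponentially. Adding the equations gives
$$\frac{\dd}{\dd t}\int_0^L\Big(U+V+\frac{\alpha\e a}\beta\Big)\dd y\le\alpha-\int_0^L(U+V)\dd y.$$
Hence $\limsup\int(U+V)\dd y\le\alpha(1+\e)$, and Lemma \ref{pos}(a) applies.
\end{proof}

\begin{prop}\label{comp}
Let $(Z_n,a_n)$ be uniformly bounded solutions on $[-t_n,\infty)$, where $t_n\to\infty$, with parameters $\e_n\to\e\ge0$. Then a subsequence converges locally uniformly to a solution with parameter $\e$, defined for all $t\in\mathbb R$.
\end{prop}

\begin{proof}
We may assume $Z_n\to Z$ weakly-$*$. Put $G_n=1+\beta(U_n+V_n)$. An upper (lower) star denotes the limit superior (inferior) as $n\to\infty$ and $(y_n,t_n')\to(y,t)$. For $\e_n>0$,
$$a_n(y,t)=\frac1{\e_n}\int_{-t_n}^t\exp\Big(-\frac1{\e_n}\int_s^tG_n(y,s')\dd s'\Big)\dd s+o(1).$$
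If $\e>0$, Lemma \ref{tr} shows that $a_n$ converges locally uniformly, and we put $R=1$. If $\e=0$, then $a^*\le1/G_*$ and $a_*\ge1/G^*$, and we put $R=\sup G^*/G_*<\infty$. In both cases $a^*\le Ra_*$.

Approximate $a^*$ from above and $a_*$ from below by continuous functions. By Lemma \ref{tr},
$$U^*\le\alpha\int e^{-s}(a^*V)(y-s,t-s)\dd s,\qquad U_*\ge\alpha\int e^{-s}(a_*V)(y-s,t-s)\dd s,$$
where the integrals extend over the whole backward characteristic. So $U^*\le RU_*$, and likewise $V^*\le RV_*$. For $\e=0$ this yields $G^*-1\le R(G_*-1)$. Hence $R\le R-(R-1)/\sup G_*$, which forces $R=1$. The upper and lower limits thus agree, which is locally uniform convergence.
\end{proof}

\section{When Branching Does Not Exceed the Threshold}\label{s4}

Let $(W_1,W_2)$ be a stationary solution of \eqref{lin}, comparable to $\tilde Z$, for a continuous coefficient $b^W(y)>0$. Integration along a characteristic gives, for $t\ge L$,
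\begin{equation}\label{av}
\frac U{W_1}(y,t)=\chi\frac U{W_1}(y,t-L)+(1-\chi)\int\frac{bV}{b^WW_2}(y-s,t-s)\,\pi_y(\mathrm ds).
\end{equation}
Here $\pi_y$ is the probability measure proportional to $e^{-s}(b^WW_2)(y-s)\dd s$. For (PBC) it lives on $[0,L]$ and $\chi=e^{-L}$. For (DBC) it lives on $[0,y]$ and $\chi=0$. Since $W_2(0)>0$, we have
\begin{equation}\label{inf}
\inf_y\int W_2(y-s)\,\pi_y(\mathrm ds)>0.
\end{equation}
Symmetric statements hold for $V$.

For $\e=0$, the production term $\alpha V/(1+\beta(U+V))$ increases with $V$, and its counterpart increases with $U$. The nonlinear problem then obeys the comparison principle.

\begin{prop}\label{ext}
If $\alpha\le\alpha_0$ and $\e\ge0$, then $Z(t)\to0$ uniformly, and exponentially if $\alpha<\alpha_0$. If $\alpha=\alpha_0$ and $\e=0$, every nontrivial solution satisfies $\delta\tilde Z/t\le Z(t)\le K\tilde Z/t$ for large $t$.
\end{prop}

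\begin{proof}
After time $L$ we have $Z\le\mu\tilde Z$ for some $\mu$, and $b\le\alpha_0$ preserves this bound. By \eqref{av}, it improves by the factor $\chi+(1-\chi)\alpha/\alpha_0$ in each time step $L$. This settles $\alpha<\alpha_0$.

For $\alpha=\alpha_0$, \eqref{E} shows that every limit of time translates satisfies $(1-a)(\tilde UU+\tilde VV)=0$. By Lemma \ref{pos}(b) and \eqref{res}, such a limit has $Z=0$.

Now let also $\e=0$, and let $Z^\mu$ start from $\mu\tilde Z$, with $\mu$ in a bounded range. This solution decreases in time. The integrand in \eqref{av} is at most $\mu/(1+\beta\mu\tilde V)$, so \eqref{inf} gives $Z^\mu(L)\le(\mu-\delta\mu^2)\tilde Z$. The difference $\mu\tilde Z-Z^\mu$ solves the linear system with zero data and a source $O(\mu^2)$. Hence $Z^\mu(L)\ge(\mu-K\mu^2)\tilde Z$. Iteration, comparison, and Lemma \ref{pos} give both bounds.
\end{proof}

\section{Existence of Nontrivial Steady States}\label{s5}

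The steady states do not depend on $\e$.

\begin{prop}\label{ss}
For every $\alpha>\alpha_0$ there is a steady state $(\bar Z,\bar a)$ with $\delta\tilde Z\le\bar Z\le K\tilde Z$.
\end{prop}

\begin{proof}
Take $\e=0$ and $\delta$ so small that $\alpha\ge\alpha_0(1+\delta\beta(\tilde U+\tilde V))$. Then $\delta\tilde Z$ is a subsolution, and the solution starting from it increases in time. By Propositions \ref{ivp} and \ref{comp}, it converges uniformly to a steady state. The upper bound is Lemma \ref{pos}(a).
\end{proof}

\section{Stability of Nontrivial Steady States}\label{s6}

Let $\alpha>\alpha_0$. We write $(\bar u,\bar v)=\beta\bar Z$ and
$$p=U/\bar U=u/\bar u,\qquad q=V/\bar V=v/\bar v,\qquad A=a/\bar a,\qquad\Sigma=\bar u+\bar v>0.$$
By Lemma \ref{pos}, the ratios $p,q$ of a nontrivial solution are bounded above and away from zero at each time $t\ge5L$.

\subsection*{Quasistationary Arp2/3}

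\begin{thm}\label{t1}
Let $c>0$ be continuous, $\alpha>\alpha_0$, and $\e=0$. For (DBC) and for (PBC), problem \eqref{orig} has exactly one nontrivial nonnegative steady state. There is $\gamma=\gamma(\alpha,c)>0$ such that every nontrivial solution satisfies
$$\sup_{0<x<1}\Big(\Big|\frac u{\bar u}-1\Big|+\Big|\frac v{\bar v}-1\Big|\Big)\le Ke^{-\gamma t},\qquad t\ge5L,$$
with $K$ depending on the solution.
\end{thm}

\begin{proof}
For $\mu\le1\le M$, the functions $\mu\bar Z$ and $M\bar Z$ are a subsolution and a supersolution. The solutions starting from them stay between their initial value and $\bar Z$. In \eqref{av} with $W=\bar Z$, the integrand is
$$Aq=\frac{(1+\Sigma)q}{1+\bar up+\bar vq}.$$
With $\vartheta=\bar v/(1+\Sigma)\in[0,1)$, we find
\begin{align*}
Aq&\le\frac M{1+\vartheta(M-1)}\le M-\vartheta(M-1)&&\text{if }1\le p,q\le M,\\
Aq&\ge\frac\mu{1-\vartheta(1-\mu)}\ge\mu+\vartheta\mu(1-\mu)&&\text{if }\mu\le p,q\le1.
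\end{align*}
Let $\varrho$ be the smaller of $(1-\chi)\inf_y\int\vartheta\dd\pi_y$ and its analogue for $V$. By \eqref{inf}, $0<\varrho<1$. By comparison, bounds $\mu\le p,q\le M$ persist, and after time $L$ they hold with
$$M'-1=(1-\varrho)(M-1),\qquad 1-\mu'=(1-\varrho\mu)(1-\mu).$$
Under iteration, both quantities are $O((1-\varrho)^n)$. This proves the estimate with $\gamma=-L^{-1}\ln(1-\varrho)$. Uniqueness follows.
\end{proof}

The functional of \cite{MS} equals $\frac12\int c\bar u\bar v\,((p-1)^2+(q-1)^2)\dd x$, so it also decays exponentially, with no existence hypothesis.

\subsection*{Positive relaxation time}

Put $\Phi(z)=z-1-\ln z$ and
$$\Omega=\alpha\bar a(\bar U^2+\bar V^2),\qquad\theta=\frac{\bar V^2}{\bar U^2+\bar V^2},\qquad\sigma=\frac{\bar V}{\bar U+\bar V},$$
$$\mathcal H=\int_0^L\Big[\bar U\bar V\big(\Phi(p)+\Phi(q)\big)+\frac{\e\Omega}\Sigma\Phi(A)\Big]\dd y.$$

\begin{lem}\label{ent}
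For nontrivial solutions and $t\ge5L$, we have $\dd\mathcal H/\dd t=-\int\Omega D\dd y$, where
$$D=\frac{(A-1)^2}{\Sigma A}+\Phi\Big(\frac1A\Big)+\theta\Phi\Big(\frac{Aq}p\Big)+(1-\theta)\Phi\Big(\frac{Ap}q\Big)-(\theta-\sigma)(A-1)(q-p).$$
There is an absolute constant $\eta_0>0$ such that $D\ge\frac18((A-1)^2+(q-p)^2)$ whenever $|p-1|,|q-1|,|A-1|\le\eta_0$.
\end{lem}

\begin{proof}
With $\rho=(1-\sigma)p+\sigma q$, the equations become
\begin{gather*}
\bar U\bar V(\p_t+\p_y)p=\Omega\theta(Aq-p),\qquad\bar U\bar V(\p_t-\p_y)q=\Omega(1-\theta)(Ap-q),\\
\e\p_tA=1-A+\Sigma(1-A\rho).
\end{gather*}
Also $(\bar U\bar V)'=\Omega(2\theta-1)$. Integration by parts leaves no boundary terms, since $\bar U\bar V$ is periodic or vanishes at both ends. The coefficient of $\Omega\theta$ in $\dd\mathcal H/\dd t$ is
$$(1-1/p)(Aq-p)+\Phi(p)-\Phi(q)=(A-1)q-\ln A-\Phi(Aq/p),$$
and that of $\Omega(1-\theta)$ is symmetric. The last term of $\mathcal H$ contributes $\Omega$ times
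$$1-1/A-(A-1)\rho-(A-1)^2/(\Sigma A).$$
Summation gives the identity.

Let $\hat A=A-1$ and $d=q-p$. The quadratic part of $D$ is
\begin{equation}\label{quad}
\Big(1+\frac1\Sigma\Big)\hat A^2+\frac12d^2+(\theta+\sigma-1)\hat Ad\ \ge\ \frac16(\hat A^2+d^2),
\end{equation}
because $|\theta+\sigma-1|\le1$. The inequality remains true without the term $\hat A^2/\Sigma$. We may therefore discard the first term of $D$. The remainder in the expansion of the others is $O(\eta_0)(\hat A^2+d^2)$.
\end{proof}

\begin{lem}\label{pers}
For every $\bar\e$ there is $\delta>0$ such that $\liminf_{t\to\infty}E(t)\ge\delta$ for all nontrivial solutions with $\e\le\bar\e$.
\end{lem}

\begin{proof}
There is $\delta>0$ such that, for each such solution and all large $t$,
$$E(t)\le\delta\quad\Longrightarrow\quad\alpha a(\cdot,t)\ge(\alpha+\alpha_0)/2.$$
Otherwise Proposition \ref{comp} gives a bounded solution on $\mathbb R$ with $Z(0)=0$ and $a(\cdot,0)\not\equiv1$. But Lemma \ref{pos}(b) forces $Z\equiv0$, hence $a\equiv1$.

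By \eqref{E}, $E$ eventually increases whenever $E\le\delta$. If it stayed below $\delta$, comparison with a small multiple of $\tilde Z$ and \eqref{av} would give exponential growth.
\end{proof}

\begin{thm}\label{t2}
Let $c>0$ be continuous and $\alpha>\alpha_0$, with (DBC) or (PBC).

(a) For every $\e>0$, the steady state $(\bar Z,\bar a)$ is locally exponentially stable in the maximum norm.

(b) There is $\e_*=\e_*(\alpha,c)>0$ such that, for $0<\e\le\e_*$, the ratios $p,q,A$ of every nontrivial solution converge to $1$ uniformly and exponentially.

(c) For (PBC) with constant $c$, the conclusion of (b) holds for every $\e>0$.
\end{thm}

\begin{proof}
(a) The time-one map is $C^1$ in the maximum norm. We show that its derivative at the steady state has spectral radius less than one. The uncoupled linearized equations give an operator of norm at most $\max(e^{-1},e^{-1/\e})<1$. Each coupling term integrates one component along the characteristic of another, and is compact by Lemma \ref{tr}. Any spectral value $\zeta$ with $|\zeta|\ge1$ is therefore an eigenvalue.

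The corresponding solution of the linearized problem is multiplied by $\zeta$ in each unit of time. Its relative perturbations $\hat p,\hat q,\hat A$ are bounded, by the argument of Lemma \ref{pos}(a). For the linearized problem, the computation of Lemma \ref{ent} holds with $\Phi(1+z)$ replaced by $z^2/2$ and $D$ by the left side of \eqref{quad}. Adding the identities for the real and imaginary parts gives $\hat A=0$ and $\hat p=\hat q$. The equation for $\hat A$ then yields $\hat p=\hat q=0$, a contradiction.

(b) Uniform convergence of $(Z,a)$ on time intervals of length $L$ implies uniform convergence of the ratios. Indeed, for (DBC),
\begin{equation}\label{rel}
|U-\bar U|(y,t)\le\alpha y\max_{[t-L,t]}\|aV-\bar a\bar V\|_\infty,\qquad\bar U\ge\delta y.
\end{equation}
We claim that, for small $\e$, every nontrivial solution eventually satisfies $|p-1|,|q-1|,|A-1|\le\eta_0$. If not, take $\e_n\to0$ and sufficiently late times at which this fails. By Proposition \ref{comp} and Lemma \ref{pers}, the translates converge to a bounded solution on $\mathbb R$ with $\e=0$ and $E\ge\delta$. By Lemma \ref{pos}, it lies between fixed positive multiples of $\bar Z$ at all times. The proof of Theorem \ref{t1}, started arbitrarily far in the past, shows that it equals $\bar Z$. In view of \eqref{rel}, this is a contradiction.

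By Lemma \ref{ent}, the dissipation is now nonnegative and integrable in time. Every limit of time translates thus has $A=1$ and $p=q$. The equation for $A$ gives $p=q=1$. So the solution converges, and (a) and \eqref{rel} provide the rate.

(c) Here $\bar u=\bar v=(\alpha-1)/2$, so $\theta=\sigma$ and $D\ge0$ everywhere. Limits of time translates are positive by Lemmas \ref{pos} and \ref{pers}. The last paragraph applies again.
\end{proof}

\section{Periodic Solutions for Slow Arp2/3 Dynamics}\label{s7}

The last term of $D$ has no sign, and it can be large far from equilibrium. We show that it can sustain an oscillation.

\begin{thm}\label{t3}
For (DBC) and for (PBC), there are a Lipschitz speed $c>0$ and parameters $\alpha>\alpha_0$, $\e>0$, for which \eqref{orig} has a nontrivial solution that is periodic in time and not stationary.
\end{thm}

We arrange for branching to take place essentially on four short intervals. Three of them, the \emph{patches} $0,1,2$, can just sustain a population. The fourth lies between patches $1$ and $2$, which share its Arp2/3. The populations grow in bursts. Patch $0$ acts as a pacemaker and makes patch $1$ burst before patch $2$. This order of access to the shared Arp2/3 compensates the dissipation. Four parameters will be fixed in the order $\eta,\kappa,P,h$.

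\subsection*{A finite-dimensional system}

Let $m=(m_0,m_1,m_2)\ge0$, $|m|=\sum m_i$, and $w=(w_0,w_1,w_2,w_3)$. We also write $B=w_3$. A dot denotes differentiation with respect to a slow time $\tau$. Consider
\begin{equation}\label{ode}
\dot m=M(w)m,\qquad\dot w=\frac rP-\frac w{P^2}-F(w,m),
\end{equation}
where
\begin{gather*}
M(w)=\begin{pmatrix}w_0&\kappa&0\\ \kappa&w_1+\kappa\tan B&\kappa\sec B\\0&\kappa\sec B&w_2+\kappa\tan B\end{pmatrix},\\
F=\Big(\beta_0m_0,\ \beta_1m_1,\ \beta_2m_2,\ \eta\frac{f(B)}{f(B_0)}(m_1+m_2)\Big),\\
f(B)=\sec B+\tan B-1,\qquad B_0=\pi/6,\qquad(\beta_0,\beta_1,\beta_2)=(1/\kappa,1/g,1).
\end{gather*}
The parameters $r$ and $g$ range over
$$r\in Q=[2,\tfrac92]\times[1,3]^2\times[\eta,7\eta],\qquad g\in[\tfrac12,2].$$
Let $\lambda(w)$ be the largest eigenvalue of $M(w)$. We take $\eta\le1/40$, and $\kappa$ so small that, for $0\le B\le3/4$,
$$w_2\le\lambda(w)\le\max_{i\le2}w_i+0.01.$$
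Define
$$w^+=\big(1+\kappa^{2/3},\ 1-\kappa g^{-1}\sec B_0,\ 1-\kappa g\sec B_0,\ B_0\big),$$
so that also $w_2^+\ge0.99$. A \emph{burst} is a solution on $\mathbb R$ of $\dot m=M(w)m$, $\dot w=-F(w,m)$, with $m>0$ and $w(-\infty)=w^+$.

\begin{lem}\label{burst}
One can fix $\eta$ and $\kappa$ so that the following holds for every $g\in[\frac12,2]$ and every burst. As $\tau\to\infty$, $m\to0$ and $w\to w^-$, where
$$w^+-w^-\in\operatorname{int}Q,\qquad w_0^-\le-1.7,\qquad w_1^-,w_2^-\le-0.99.$$
Moreover,
$$\mathcal I:=\int_0^1\lambda\big(w^-+s(w^+-w^-)\big)\dd s$$
is positive for $g=\frac12$ and negative for $g=2$.
\end{lem}

\begin{proof}
In this proof, constants are independent of $\eta,\kappa,g$, and $o(1)$ refers to $\kappa\to0$.

\emph{Step 1: the final state.} Put $n_i=\int_{-\infty}^\tau m_i$, so that $w_i=w_i^+-\beta_in_i$. Also $0<B\le B_0$. Integration of the equation for $m_i$ gives
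\begin{equation}\label{logi}
0\le m_i-\big(w_i^+n_i-\tfrac12\beta_in_i^2\big)\le K\kappa|n|.
\end{equation}
Hence $n$ and $m$ are bounded, $n\to N$, $m\to0$, and $w\to w^-$. With $\bar w=(w^++w^-)/2$,
\begin{equation}\label{bal}
\begin{aligned}
&\bar w_0N_0+\kappa N_1=0,\\
&\bar w_1N_1+\kappa N_0+\kappa\textstyle\int(m_1\tan B+m_2\sec B)\dd\tau=0,\\
&\bar w_2N_2+\kappa\textstyle\int(m_1\sec B+m_2\tan B)\dd\tau=0.
\end{aligned}
\end{equation}
Since $\bar w_i\le0$, $N_1$ and $N_2$ are bounded below. Thus $\bar w_1,\bar w_2=O(\kappa)$, and
$$N_1=2g+O(\kappa),\qquad N_2=2+O(\kappa).$$
The first identity reads $(w_0^-)^2=(w_0^+)^2+2N_1$. So $w_0^-=-\sqrt{1+4g}+o(1)$ and $N_0=O(\kappa)$. Finally,
\begin{equation}\label{B}
B=B_0-\eta(n_1+n_2)+O(\eta^2).
\end{equation}
The assertions about $w^-$ follow for small $\eta$ and $\kappa$.

\emph{Step 2: patch $1$ bursts first.} We show that
\begin{equation}\label{order}
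\textstyle\int m_1n_2\dd\tau=o(1).
\end{equation}
We have $\lambda^+:=\lambda(w^+)=1+\kappa^{2/3}+O(\kappa)$. Normalize its positive eigenvector by $\phi_0=\kappa$. The last two rows of the eigenvalue equation show that $\phi_1$ and $\phi_2$ have exact orders $\kappa^{4/3}$ and $\kappa^{5/3}$.

As $\tau\to-\infty$, $m$ decays exponentially, so the nonnegative matrix $M(w^+)-M(w)$ is integrable there. Therefore $e^{-\lambda^+\tau}\phi\cdot m$ has a finite positive limit. The components of $e^{-\lambda^+\tau}m$ along the other eigenvectors tend to zero, as their eigenvalues are smaller. After a time shift, $e^{-\lambda^+\tau}m\to\phi$, and comparison gives $m\le e^{\lambda^+\tau}\phi$ on $\mathbb R$.

For $\tau\le0$ it follows that $(M(w^+)-M(w))\phi\le Ke^\tau\phi$. A second comparison gives $m\ge\exp(\lambda^+\tau-Ke^\tau)\phi$ there. In particular, $n_1(0)\ge\phi_1/K$.

By \eqref{logi}, $\dot n_1\ge n_1(w_1^+-n_1/(2g))$. Given $\delta>0$, we thus have $n_1\ge2gw_1^+-\delta$ at the time $\tau_\delta=(\ln(1/\phi_1)+K_\delta)/w_1^+$. At this time,
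$$n_2(\tau_\delta)\le e^{\lambda^+\tau_\delta}\phi_2\le K_\delta'\,\phi_2\,\phi_1^{-1-O(\kappa^{2/3})}=o(1).$$
Splitting the integral at $\tau_\delta$ bounds it by $K\delta+o(1)$. This proves \eqref{order}.

\emph{Step 3: the mean eigenvalue.} Evaluate $M$ on the segment $w(s)=w^-+s(w^+-w^-)$, and denote averages over $s\in[0,1]$ by $\langle\cdot\rangle$. Let $M_{12}$ be the lower right $2\times2$ block and $\lambda_{12}$ its largest eigenvalue. Then $\lambda_{12}\le\lambda$, and $\lambda$ is at most the largest eigenvalue of $\left(\begin{smallmatrix}w_0&\kappa\\ \kappa&\lambda_{12}\end{smallmatrix}\right)$. By Step 1,
$$w_0-\lambda_{12}\le\kappa^{2/3}+K\kappa-(1-s)/2.$$
So $\lambda-\lambda_{12}$ is at most $\kappa^{4/3}$ for $1-s\ge6\kappa^{2/3}$, and $O(\kappa^{2/3})$ otherwise. Hence $\mathcal I=\langle\lambda_{12}\rangle+O(\kappa^{4/3})$.

The difference $w_1-w_2$ is affine in $s$ and equals $\kappa(g-1/g)\sec B_0$ at $s=1$. By \eqref{bal}, it has the same value at $s=\frac12$, up to $O(\kappa\eta+\kappa^2)$. Up to a multiple of the identity, therefore,
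$$M_{12}=\kappa\sec B_0\begin{pmatrix}-1/g&1\\1&-g\end{pmatrix}+O(\kappa\eta+\kappa^2).$$
The leading matrix has the top eigenvector $(g,1)$. Thus $\lambda_{12}$ differs by $O(\kappa(\eta+\kappa)^2)$ from the Rayleigh quotient $\mathcal R$ of $M_{12}$ at $(N_1,N_2)$.

Use \eqref{bal} to eliminate $\bar w_1$ and $\bar w_2$ from $\langle\mathcal R\rangle$:
\begin{align*}
(N_1^2+N_2^2)\langle\mathcal R\rangle=-\kappa N_0N_1&-\kappa\int(N_1m_1+N_2m_2)(\tan B-\langle\tan B\rangle)\dd\tau\\
&-\kappa\int(N_2m_1+N_1m_2)(\sec B-\langle\sec B\rangle)\dd\tau.
\end{align*}
By \eqref{B}, $B-\langle B\rangle=\eta H+O(\eta^2)$, where $H=\frac12(N_1+N_2)-n_1-n_2$. By \eqref{order},
$$\textstyle\int m_1H\dd\tau=-\int m_2H\dd\tau=\frac12N_1N_2+o(1).$$
Since $(\tan-\sec)'(B_0)=2/3$, we obtain
$$\frac{\mathcal I}\kappa=-\frac{2g(g-1)}{3(1+g^2)}\,\eta+O(\eta^2)+o(1).$$
Choose first $\eta$ and then $\kappa$ small.
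\end{proof}

From now on $\eta$ and $\kappa$ are fixed. Put $I(x)=\int_0^x\lambda(w^+-sr)\dd s$. Since $\lambda\ge w_2$, we have $I(x)/x\ge1/5$ for $0<|x|\le\frac12$. Let $\zeta=I(\frac12)$, and let $\Pi$ denote projection onto a box or an interval.

\begin{lem}\label{cycle}
For large $P$, solutions of \eqref{ode} on $[0,P]$ with $w(0)=w^+-r/2$ have the following properties, uniformly in $r$ and $g$.

(a) If $|m(0)|\le1$, then $|m|\le K_0$, with $K_0$ independent of $P$.

(b) Suppose that $|m(0)|=e^{-\zeta P}$ and
\begin{equation}\label{vi}
r=\Pi_Q\big(r-w(P)+w(0)\big),\qquad g=\Pi_{[1/2,2]}\Big(g+\ln\frac{|m(P)|}{|m(0)|}\Big).
\end{equation}
Then $r\in\operatorname{int}Q$, $\frac12<g<2$, and $\int_0^P|m|\dd\tau\ge\frac14$.
\end{lem}

\begin{proof}
(a) With $n_i=\int_0^\tau m_i$, we have $w_i\le K-\beta_in_i/2$ for $i\le2$, and $0<B\le3/4$. Hence $0\le|m|\le1+K|n|-\sum\beta_in_i^2/4$. This bounds $n$, $m$, $w$, and the total variation of $w$.

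Let $\psi(w)>0$ be the unit Perron eigenvector, which is smooth in $w$. The derivative of $\ln(\psi(w)\cdot m)$ is $\lambda(w)+O(|\dot w|)$. Consequently, for $m\ne0$,
\begin{equation}\label{ad}
\ln\frac{|m(\tau'')|}{|m(\tau')|}=\int_{\tau'}^{\tau''}\lambda(w)\dd\tau+O(1).
\end{equation}

(b) Consider any sequence of such solutions with $P\to\infty$. We may assume that $(r,g)$ converges. Let $\tau_1$ be the first time at which $|m|=P^{-2}$. Before it, $w=w^+-(\frac12-\tau/P)r+o(1)$, and \eqref{ad} gives
$$P^{-1}\ln|m(\tau)|=-I(\tfrac12-\tau/P)+o(1).$$
So $\tau_1$ exists and $\tau_1/P\to\frac12$.

After $\tau_1$, we have $\lambda\ge w_2\ge\frac12$ as long as $|n|\le\frac14$. By \eqref{ad}, $|n|$ reaches $\frac14$ at a time $\tau_2=\tau_1+O(\ln P)$, and $|m(\tau)|\le Ke^{(\tau-\tau_2)/2}$ on $[\tau_1,\tau_2]$. A subsequence of the translates by $\tau_2$ therefore converges to a burst, with a final state $w^-$.

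Let $\tau_3=\tau_2+\tau_*$, with $\tau_*$ large and fixed. Then $m(\tau_3)$ is small and $w(\tau_3)$ is close to $w^-$. Since $F\ge0$, Lemma \ref{burst} and the bounds defining $Q$ give
$$\lambda(w(\tau))\le-0.96+\tfrac72(\tau-\tau_3)/P\qquad\text{on }[\tau_3,P].$$
This interval has length at most $0.51P$. By \eqref{ad}, $|m(\tau)|\le K|m(\tau_3)|e^{-(\tau-\tau_3)/20}$ on it. So the integral of $|m|$ after $\tau_3$ becomes arbitrarily small as $\tau_*$ increases. We conclude that
\begin{gather*}
w(P)-w(0)\to r-(w^+-w^-),\\
\frac1P\ln\frac{|m(P)|}{|m(0)|}\to\int_0^{1/2}\big[\lambda(w^+-sr)+\lambda(w^-+sr)\big]\dd s.
\end{gather*}
By \eqref{vi}, the limit of $r$ is $\Pi_Q(w^+-w^-)=w^+-w^-\in\operatorname{int}Q$. The second limit then equals $\mathcal I$. But \eqref{vi} requires the logarithm to be nonpositive if $g=\frac12$ and nonnegative if $g=2$. Lemma \ref{burst} excludes both cases for large $P$.
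\end{proof}

\subsection*{The geometry and the linear problem}

Fix $P$ large. For small $h>0$, set
$$\alpha=1/h,\qquad\e=P^2/h,\qquad T=P/h,\qquad\tau=ht.$$
Choose $0=y_0<y_1<y_3<y_2<L$ so that
$$e^{-y_1}=\kappa h^2,\qquad e^{-(y_3-y_1)}=e^{-(y_2-y_3)}=\sqrt\kappa\,h,\qquad e^{-(L-y_2)}=h^3.$$
Thus $L=O(\ln(1/h))$. Let $J_k=[y_k,y_k+h\ell_k]$ and $J=\bigcup J_k$, and use the coordinate $z=(y-y_k)/h$ on $J_k$. The shared interval has $\ell_3=Pr_3$. For the patches $i\le2$, put
$$a_i=1-2h^2Pr_i/\pi,\qquad\ell_i\sqrt{a_i^2-h^2}=\pi/2+\arcsin(h/a_i).$$
By \eqref{thr}, $\alpha a_i$ is the (DBC) threshold of $J_i$. Its stationary solution $\tilde Z_i$ tends to $(\sin z,\cos z)$ as $h\to0$, and $\ell_i\to\pi/2$ from above. Define
\begin{gather*}
m_i^h=\int_0^{\ell_i}(\tilde V_iU+\tilde U_iV)\dd z,\\
w_i^h=\frac1{h^2}\int_0^{\ell_i}(a-a_i)\dd z\quad(i\le2),\qquad w_3^h=\int_0^{\ell_3}a\dd z.
\end{gather*}

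Given $\Lambda>0$, call a continuous function $a:[0,L]\times[0,T]\to[0,1]$ \emph{admissible} if $a>0$ for $t>0$ and
\begin{equation}\label{adm}
\begin{gathered}
a\ge1-\Lambda h^2\ \text{ on }J_0\cup J_1\cup J_2,\\
\int_0^{\ell_3}\max_ta\dd z\le\frac34\ \text{ on }J_3,\qquad\int_{y\notin J}\max_t\alpha a\dd y\le h^3.
\end{gathered}
\end{equation}
We extend $a$ periodically in time, allowing jumps at multiples of $T$.

\begin{lem}\label{floq}
Let $h$ be small, depending on $P$ and $\Lambda$, and let $a$ be admissible. Then \eqref{lin} with $b=\alpha a$ has a nontrivial solution $Z\ge0$ on $\mathbb R$ with $Z(t+T)=\Theta Z(t)$, $\Theta>0$. It is unique up to a factor and, once normalized, depends continuously on $a$. Put
$$S(t)=\sup_{s\le t}e^{-\sqrt h(t-s)}\|Z(s)\|_\infty.$$
The following hold, with $K$ independent of $h,a,r,g$.

(a) $e^{-KP}\le\Theta\le e^{\alpha T}$.

(b) On $J_3$, $U,V\le KhS$. The inflows into the patches are at most $Kh^2S$. With an absolute constant $K_2$,
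\begin{equation}\label{har}
S(t)\le K_2\sup_{s\le t}e^{-\sqrt h(t-s)}|m^h(s)|.
\end{equation}

(c) On $[0,L]\times[0,T]$, $U+V\ge\delta_h\max_{[0,T]}\|Z\|_\infty$, with $\delta_h>0$ independent of $a,r,g$.
\end{lem}

\begin{proof}
Consider \eqref{lin} on $J_1$ with zero inflow and the constant coefficient $\alpha a_-$, where $a_-=1-\Lambda h^2$. It has the positive solution $e^{\nu t}(\sin kz,\sin k(\ell_1-z))$, provided that
$$k^2=a_-^2-h^2(1+\nu)^2,\qquad k\ell_1=\pi/2+\arcsin\big(h(1+\nu)/a_-\big).$$
Since $a_--a_1=O(h^2)$, the implicit function theorem gives $h(1+\nu)=h+O(h^2)$, that is, $\nu=O(h)$. By comparison, the period map of the full problem has spectral radius at least $e^{-KP}$.

By Lemma \ref{tr}, this map is the sum of the uncoupled transport, of norm at most $e^{-T}<e^{-KP}$, and a compact operator. We use Nussbaum's form of the Krein--Rutman theorem \cite{N}: if a positive operator on a Banach lattice has spectral radius larger than its essential spectral radius, then the spectral radius is an eigenvalue with a nonnegative eigenvector. This gives $Z$ and (a).

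By Lemma \ref{pos}, the period map sends nonzero nonnegative data to functions comparable to $\tilde Z$. Two nonnegative eigenvectors therefore have the same eigenvalue. Subtracting from one the largest multiple of the other that preserves nonnegativity shows that they are proportional. Continuity follows from uniqueness, from norm continuity of the period map in $a$, and from the above splitting.

(b) By (a), $S$ is finite. Moreover, $S(s)\le(1+o(1))S(t)$ for $0\le t-s\le2L$. If $[y',y]$ lies in a gap between the intervals, then \eqref{adm} gives
\begin{equation}\label{gap}
U(y,t)=e^{-(y-y')}U(y',t-y+y')+O(h^3S(t)),
\end{equation}
and symmetrically for $V$. So the inflows into $J_3$ are $O(hS)$. Let $S_3$ be defined like $S$, with the maximum taken over $J_3$ only. By \eqref{adm}, $S_3\le KhS+(\frac34+o(1))S_3$, so $S_3\le KhS$. Then \eqref{gap} bounds the inflows into the patches.

On a patch, the two integrations used for Lemma \ref{pos}(a) give
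$$U,V\le Kh^2S(t)+2\max_{t-4h\le s\le t}\int_0^{\ell_i}(U+V)(z,s)\dd z.$$
Splitting off strips of width $1/100$ at the outflow ends, we bound the last integral by $K'm_i^h(s)+\|Z(s)\|_\infty/50$, with an absolute constant $K'$. Together with \eqref{gap}, this yields
$$\|Z(t)\|_\infty\le3K'\max_{t-2L\le s\le t}|m^h(s)|+\tfrac12S(t).$$
Taking the weighted supremum proves \eqref{har}.

(c) Let $\max_{[0,T]}\|Z\|_\infty=1$. By (a) and \eqref{har}, $m_i^h(s)\ge\delta$ for some $i$ and some $s\in[0,T]$, with $\delta$ independent of $h$. Since $Z(s)$ is bounded by $1$, a fixed part of this mass lies in $\delta'\le z\le\pi/2-\delta'$, for some $\delta'>0$. Apply Lemma \ref{pos}(b) on $[y_i,y_i+h\pi/2]$ with $b_0=\alpha/2$. It bounds $U$ and $V$ from below at the midpoint for $t\in[s+L,s+2L+T]$. Transport carries these bounds to the right and to the left. This bounds $U+V$ from below on the whole edge for a full period, and (a) concludes the proof.
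\end{proof}

\subsection*{Proof of Theorem \ref{t3}}

\emph{Step 1: a fixed point.} Set $K_1=1+K_0K_2$ and $\Lambda=K_1P^2/\kappa$. We normalize the solutions of Lemma \ref{floq} by
\begin{equation}\label{norm}
\max\Big\{e^{\zeta P}|m^h(0)|,\ K_1^{-1}\max_{[0,T]}\|Z\|_\infty\Big\}=1.
\end{equation}
By Lemma \ref{floq}(c), $\mu_h\le U+V\le2K_1$ on $[0,L]\times[0,T]$, with $\mu_h>0$ independent of $a,r,g$. The equations also show that $Y=\int_0^t(U+V)\dd s$ belongs to
$$\mathcal C=\big\{Y:\ Y(\cdot,0)=0,\ \ \mu_h\le\p_tY\le2K_1,\ \ |\p_yY|\le2K_1(1+(\alpha+1)T)\big\}.$$
This set is convex and compact in the maximum norm.

Define
\begin{gather*}
\beta^{(i)}=\tfrac12h^2P^2\beta_i\quad(i\le2),\qquad\beta^{(3)}=\frac{\eta P^2}{f(B_0)\sqrt\kappa\,h},\\
\beta(y)=\min_k\big\{\beta^{(k)}+\Gamma\operatorname{dist}(y,J_k)\big\}.
\end{gather*}
Choose $\Gamma$ so large that, for all $r$ and $g$, $\beta=\beta^{(k)}$ on $J_k$ and
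$$\int_{y\notin J}\frac{\alpha\dd y}{1+\beta\mu_h}\le h^3.$$

Given $(Y,r,g)\in\mathcal C\times Q\times[\frac12,2]$, let $a^{\rm per}$ be the $T$-periodic solution of
\begin{equation}\label{aY}
\e\p_ta=1-a-\beta a\,\p_tY.
\end{equation}
It satisfies $1/(1+2K_1\beta)\le a^{\rm per}\le1/(1+\beta\mu_h)$. Let $a$ solve \eqref{aY} on $[0,T]$, with initial value $a^{\rm per}(y,0)$ outside $J$ and
$$a(y,0)=\Pi_{[\underline a_k,1]}\big(a^{\rm per}(y,0)+\varsigma_k\operatorname{dist}(y,\p J_k)\big)\quad\text{on }J_k.$$
Here $\underline a_k=1-\Lambda h^2$ for $k\le2$ and $\underline a_3=0$. The numbers $\varsigma_k$ are determined by
$$w^h(0)=w^+-r/2.$$
They exist, are unique, and vary continuously. Indeed, $\underline a_k<a^{\rm per}<1$, so the mean of $a(\cdot,0)$ on $J_k$ increases strictly from $\underline a_k$ to $1$ with $\varsigma_k$. The prescribed mean lies in between, since $P$ is large.

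The function $a$ is admissible. On the patches this follows from $2K_1\beta\le\Lambda h^2$. On $J_3$ we have $a\le a(\cdot,0)+1/P$, so the integral in \eqref{adm} is at most $B_0+7\eta<\frac34$. Outside $J$ we use the choice of $\Gamma$. The solution formula for \eqref{aY} involves only $Y$ itself, so $a$ depends continuously on $(Y,r,g)$.

Let $Z$ be the normalized solution for this $a$, and write $w^h$ as a function of $\tau$. Consider the map
$$(Y,r,g)\mapsto\Big(\int_0^t(U+V)\dd s,\ \ \Pi_Q\big(r-w^h(P)+w^h(0)\big),\ \ \Pi_{[1/2,2]}(g+\ln\Theta)\Big).$$
By Schauder's theorem it has a fixed point. There $(Z,a)$ solves \eqref{lin}, \eqref{res} on $[0,T]$, and $(m^h,w^h)$ satisfies \eqref{vi}. It remains to show that the projections are inactive for small $h$.

\emph{Step 2: the limit $h\to0$.} Take any sequence of fixed points with $h\to0$. We pass to subsequences freely, so that $(r,g)$ converges. By \eqref{norm} and Lemma \ref{floq}(a), $S$ is bounded for $\tau\in[-P,P]$. On each $J_k$,
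\begin{equation}\label{sc}
\begin{gathered}
h^2\p_\tau U+\p_zU=aV-hU,\qquad h^2\p_\tau V-\p_zV=aU-hV,\\
P^2\p_\tau a=1-a-\beta^{(k)}a(U+V).
\end{gathered}
\end{equation}
On a patch, the computation leading to \eqref{E} gives
\begin{equation}\label{mh}
\dot m_i^h=\int_0^{\ell_i}\frac{a-a_i}{h^2}(\tilde U_iU+\tilde V_iV)\dd z+\frac{\tilde V_i(0)U|_{z=0}+\tilde U_i(\ell_i)V|_{z=\ell_i}}{h^2}.
\end{equation}
By Lemma \ref{floq}(b), $m^h$ is uniformly Lipschitz on $[-P,P]$. The functions $(a-a_i)/h^2$ on the patches and $a$ on $J_3$ are uniformly bounded, and uniformly Lipschitz in $\tau\in[0,P]$. Thus $(m^h,w^h)\to(m,w)$ uniformly on $[0,P]$.

Integrate \eqref{sc} on a patch against a Lipschitz test function $\varphi(\tau)$. The resulting functions of $z$ satisfy $U'=V+O(h)$, $V'=-U+O(h)$, and $U(0)=O(h^2)$. Since $\int_0^{\pi/2}2\sin z\cos z\dd z=1$, it follows that
$$\int\varphi Z\dd\tau=(\sin z,\cos z)\int\varphi\,m_i^h\dd\tau+O(h).$$
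The error is uniform in $z$ and in $\varphi$ with bounded Lipschitz norm. Hence both outflows of patch $i$ converge weakly to $m_i$, and the integral in \eqref{mh} converges weakly to $w_im_i$. Integrating the last equation of \eqref{sc} over the patch gives, in the limit,
$$\dot w_i=r_i/P-w_i/P^2-\beta_im_i.$$

On $J_3$, the function $Z/h$ is bounded. The delays in \eqref{gap} tend to zero in the variable $\tau$. So the inflows of $Z/h$ converge weakly to $U_{\rm in}=\sqrt\kappa\,m_1$ and $V_{\rm in}=\sqrt\kappa\,m_2$. Put $\omega=\int_0^za\dd z'$. By \eqref{sc}, the $z$-derivatives of
$$h^{-1}(U\cos\omega-V\sin\omega)\qquad\text{and}\qquad h^{-1}(U\sin\omega+V\cos\omega)$$
have the form $O(h)+h^2\p_\tau O(1)$. The weak limits of the outflows are therefore
$$U_{\rm out}=U_{\rm in}\sec B+V_{\rm in}\tan B,\qquad V_{\rm out}=U_{\rm in}\tan B+V_{\rm in}\sec B.$$
Adding the first two equations of \eqref{sc} shows that $h^{-1}\int a(U+V)\dd z$ tends weakly to total outflow minus total inflow. This equals $\sqrt\kappa f(B)(m_1+m_2)$, which gives the equation for $B$ in \eqref{ode}.

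Finally, by \eqref{gap}, the last term of \eqref{mh} converges weakly to
$$\kappa m_1,\qquad\kappa(m_0+m_1\tan B+m_2\sec B),\qquad\kappa(m_1\sec B+m_2\tan B)$$
for $i=0,1,2$, respectively. Thus $(m,w)$ solves \eqref{ode}, with $w(0)=w^+-r/2$ and $|m(0)|\le1$.

\emph{Step 3: conclusion.} By Lemma \ref{cycle}(a), $|m|\le K_0$. In the variable $\tau$, the weight in \eqref{har} is $e^{-(\tau-\tau')/\sqrt h}$. Using the Lipschitz bound on $m^h$ and Lemma \ref{floq}(a), we obtain
$$\limsup_{h\to0}\ \max_{[0,T]}\|Z\|_\infty\le K_2K_0<K_1.$$
So the first entry of \eqref{norm} equals one, and $|m(0)|=e^{-\zeta P}$. The relations \eqref{vi} pass to the limit. By Lemma \ref{cycle}(b), the limit of $(r,g)$ is interior.

For small $h$ along the sequence, the projections are thus inactive. This means $\Theta=1$ and $w^h(P)=w^h(0)$. By the linearity of \eqref{aY}, $a(y,T)-a(y,0)$ has the sign of $a^{\rm per}(y,0)-a(y,0)$, which on $J_k$ is that of $-\varsigma_k$. Its integral over $J_k$ vanishes, so $\varsigma_k=0$. Hence $a=a^{\rm per}$, and $(Z,a)$ is a $T$-periodic solution.

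It is not stationary, because $|m(0)|\le e^{-P/10}$ while $\int_0^P|m|\dd\tau\ge\frac14$. Proposition \ref{ext} implies $\alpha>\alpha_0$. The function $\beta$ is positive and Lipschitz, and the rescaling of Section \ref{s2} turns it into a positive Lipschitz speed $c$. \qed

\medskip
The example requires a strongly varying speed and large $\alpha$ and $\e$. We do not know whether the periodic solutions are stable. The optimal $\e_*$ in Theorem \ref{t2} also remains open, as does the case of large $\e$ for (DBC) with constant speed.

\end{document}
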